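\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Rat}{\mathrm{Rat}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Re}{\operatorname{Re}}
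\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The classification of Haydys monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monopoles, Haydys equation, twistor spaces, harmonic metrics}
\subjclass[2020]{53C07, 53C28, 58D27, 32L25}

\begin{document}

\begin{abstract}
Haydys monopoles are solutions of the Bogomolny equation with complex structure group, equipped with a harmonic metric. Nagy and Oliveira constructed those that lie near the Bogomolny moduli space. We classify all finite energy Haydys monopoles on $\R^3$ with maximal symmetry breaking and decaying imaginary part, for every compact simply connected structure group. They correspond to the holomorphic sections of a twistor space of rational maps that have no real jumping lines, and their moduli space is Stein.

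Using the classification, we show that the moduli space can be disconnected: for $\SU(N)$ with $N$ large, there are Haydys monopoles that cannot be deformed to Bogomolny monopoles.

Finally, we show that maximal symmetry breaking is necessary. For every other mass, including zero, there are families of finite energy solutions of arbitrarily large dimension, none of which is asymptotic to a Dirac monopole.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Preparation and motivation}

Let $G$ be a compact, connected and simply connected Lie group, let $P\to\R^3$ be a principal $G$-bundle, and let $P_\C$ be its complexification. A \emph{complex monopole} is a connection $\bA$ on $P_\C$ together with a section $\Upsilon$ of the adjoint bundle, such that
\begin{equation}\label{eq:complex}
 *F_\bA=d_\bA\Upsilon .
\end{equation}
Write $\bA=\nabla+ia$ and $\Upsilon=\Phi+i\Psi$. Following Nagy and Oliveira \cite{NO}, we call $(\nabla,\Phi,a,\Psi)$ a \emph{Haydys monopole} if
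\begin{subequations}\label{eq:H}
\begin{align}
 *F_\nabla-d_\nabla\Phi-\tfrac12*[a\wedge a]+[a,\Psi]&=0,\label{eq:H1}\\
 *d_\nabla a-d_\nabla\Psi-[a,\Phi]&=0,\label{eq:H2}\\
 d_\nabla^*a+[\Psi,\Phi]&=0.\label{eq:H3}
\end{align}
\end{subequations}
The first two equations are the real and imaginary parts of \eqref{eq:complex}. The third is a moment map equation, which leaves only the real gauge symmetry. Bogomolny monopoles are the solutions with $a=0$ and $\Psi=0$. In terms of $L^2$-norms, the energy of a solution is
\[
 \|F_\nabla\|^2+\|\nabla a\|^2+\|\nabla\Phi\|^2+\|\nabla\Psi\|^2
 +\tfrac14\|[a\wedge a]\|^2+\|[a,\Phi]\|^2+\|[a,\Psi]\|^2+\|[\Psi,\Phi]\|^2 .
\]
Fix a maximal torus $T\subset G$ with Lie algebra $\ft$, and put $r=|x|$ and $\rho=(1+r^2)^{1/2}$. We say that a Haydys monopole has \emph{mass} $\mu\in\ft$ if
\begin{equation}\label{eq:mass}
 |a|+|\Psi|+\dist(\Phi,\Ad_G\mu)\to0\qquad\text{as }r\to\infty .
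\end{equation}
No rate of convergence is assumed. The monopole has \emph{maximal symmetry breaking} if $\mu$ is regular.

Under maximal symmetry breaking and a hypothesis on asymptotic expansions, \cite[Main Theorem 1]{NO} shows that the Haydys moduli space $\cM_H$ contains a neighborhood of the Bogomolny moduli space $\cM_B$, modeled on a neighborhood of the zero section of $T\cM_B$. The guiding analogy there is with Higgs bundles, whose moduli space is known globally and is connected. The space $\cM_B$ is also known globally. By theorems of Donaldson, Hurtubise and Jarvis \cite{D84,Hu,Jar}, it is a space of rational maps.

In this paper we answer three questions that the perturbative construction leaves open. What is the whole of $\cM_H$? Can every Haydys monopole be deformed to a Bogomolny monopole? Is maximal symmetry breaking only a technical convenience?

\subsection{Main results}

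Let $\mu$ be regular. Call a root $\beta$ positive if $\beta(\mu)/i>0$, and let $\omega_j$ be the fundamental weights and $B^\pm=T_\C N^\pm$ the two Borel subgroups. A \emph{charge} is an element $\kappa\in\ft$ for which the numbers $k_j=\omega_j(\kappa)/i$ are integers. The \emph{Dirac monopole} of mass $\mu$ and charge $\kappa$ is the $T$-monopole $(\alpha_\kappa,\mu-\kappa/2r)$ on $\R^3\setminus\{0\}$.

\begin{definition}\label{def:framing}
A \emph{framing} of charge $\kappa$ of a complex monopole is an isomorphism, outside a ball, between $P_\C$ and the $G_\C$-bundle of the Dirac monopole, such that $b=(\bA-\alpha_\kappa,\Upsilon-\mu+\kappa/2r)$ satisfies
\begin{equation}\label{eq:framing}
 |\nabla^jb^{\ft}|\leqslant C_jr^{-2-j},\qquad |\nabla^jb^\perp|\leqslant C_je^{-\delta r}\qquad(j\geqslant0)
\end{equation}
for some $\delta>0$. Here $b^{\ft}$ and $b^\perp$ are the components in $\ft_\C$ and in the root spaces, and derivatives are taken with $\alpha_\kappa$. For a Haydys monopole we require the isomorphism to be one of $G$-bundles.
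\end{definition}

Let $\cM_H(\mu,\kappa)$ be the space of framed Haydys monopoles, modulo gauge transformations that tend to the identity at infinity. We topologize it by smooth convergence on compact sets, in gauges in which \eqref{eq:framing} holds uniformly. The space $\cM_B(\mu,\kappa)$ is the subset where $(a,\Psi)=0$.

Let $\Rat_\kappa$ be the space of holomorphic maps $f\colon\PP^1\to G_\C/B^+$ of degree $(k_j)$ with $f(\infty)=B^+$. In Section \ref{sec:data} we recall the twistor space $Z\to\PP^1$, an explicit holomorphic fiber bundle with fiber $\Rat_\kappa$. Let $\Gamma$ be the reduced complex space of its holomorphic sections. Each $\sigma\in\Gamma$ defines a holomorphic $G_\C$-bundle $\cP_\sigma$ on $T\PP^1$, and each $x\in\C^3$ defines a rational curve $C_x\subset T\PP^1$. We call $C_x$ a \emph{jumping line} of $\sigma$ if $\cP_\sigma|_{C_x}$ is not trivial, and put
\[
 \Gamma^\circ=\{\sigma\in\Gamma:\ C_x\text{ is not a jumping line for any }x\in\R^3\}.
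\]

\begin{Mtheorem}[Classification]\label{thm:1}
Let $\mu$ be regular.
\begin{enumerate}
\item[(a)] Every finite energy Haydys monopole of mass $\mu$ has a framing, unique up to the action of $T$. Its charge satisfies $k_j\geqslant0$ for all $j$.
\item[(b)] Scattering along straight lines defines a homeomorphism $\cM_H(\mu,\kappa)\to\Gamma^\circ$.
\item[(c)] The set $\Gamma^\circ$ is open in $\Gamma$ and is a Stein space.
\end{enumerate}
\end{Mtheorem}

For instance, the only solution of charge zero is the flat one. For $G=\SU(2)$, $\mu=\diag(im,-im)$ and charge one, we find in Example \ref{ex:one} that
\[
 \cM_H\cong\{X\in\C^3:|\Im X|<\pi/2m\}\times\C^* .
\]

\begin{remark}
The description of a Bogomolny monopole by a bundle with two flags is due to Hitchin, Murray and Hurtubise \cite{Hi,M84,HM}. For the twistor space of rational maps see \cite{AH}. The idea that complex connections should correspond to sections of the twistor space of the real moduli space goes back to Kaledin and Verbitsky \cite{KV}, who work over compact hyperk\"ahler manifolds; see also \cite{JV}. Main Theorem \ref{thm:1} requires three further steps: deriving the asymptotics from finite energy, recovering the boundary conditions from a section that is not real, and solving \eqref{eq:H3}.
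\end{remark}

The classification lets us find solutions far away from $\cM_B$.

\begin{Mtheorem}[Components without Bogomolny monopoles]\label{thm:2}
There is $\epsilon_0>0$ with the following property. Let $G=\SU(N)$ and $\mu=i\diag(m_1,\dots,m_N)$, where
\[
 0<m_l-m_{l+1}\leqslant\epsilon_0(m_1-m_N)\qquad\text{for all }l,
\]
and let $k_1=\dots=k_{N-1}=1$. Then $\cM_H(\mu,\kappa)$ has a connected component that is disjoint from $\cM_B(\mu,\kappa)$. In particular, it is disconnected for equally spaced masses and all large $N$.
\end{Mtheorem}

The components are distinguished by an invariant with values in $\pi_4(S^2)=\mathbb Z/2$. Our last result shows that Main Theorem \ref{thm:1} fails for every mass that it does not cover.

\begin{Mtheorem}[Nonmaximal symmetry breaking]\label{thm:3}
Suppose that $\mu$ is not regular, for instance $\mu=0$. For every $n$ there is a holomorphic family of pairwise inequivalent complex monopoles over a ball in $\C^n$, each of which is complex gauge equivalent to a finite energy Haydys monopole of mass $\mu$. None of them satisfies $\Upsilon=\mu-\kappa/2r+O(r^{-2})$, in any gauge and for any $\kappa$. There are such monopoles of arbitrarily small positive energy.
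\end{Mtheorem}

\begin{remark}
This has no real counterpart, since a Bogomolny monopole of mass zero is flat by the maximum principle. It is conjectured in \cite[Remark 3.4]{NO} that the local description of $\cM_H$ persists without maximal symmetry breaking. Main Theorem \ref{thm:3} shows that this cannot be so at the flat monopole if nearness is measured by energy. It says nothing about neighborhoods of irreducible monopoles, or about moduli spaces defined by faster decay. In two dimensions, finite action solutions with noncompact structure group appear in \cite{Ja}.
\end{remark}

\begin{remark}
We do not decide whether $\cM_H$ is everywhere smooth, or whether it is connected when $G=\SU(2)$. The constant $\epsilon_0$ is not explicit.
\end{remark}

\subsection{Organization}

In Section \ref{sec:2} we identify framed Haydys monopoles with framed complex monopoles. In Section \ref{sec:3} we classify the latter and prove Main Theorem \ref{thm:1}. Section \ref{sec:4} makes the classification explicit in charge $(1,\dots,1)$ and proves Main Theorem \ref{thm:2}. Main Theorem \ref{thm:3} is proved in Section \ref{sec:5}.

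\section{Haydys monopoles and complex monopoles}\label{sec:2}

We first show that a finite energy solution with maximal symmetry breaking is exponentially close to an Abelian one. We then solve \eqref{eq:H3} along complex gauge orbits. Throughout the paper, $\Delta=\sum\partial_j^2$.

\subsection{Asymptotics}

\begin{proposition}\label{prop:asym}
If $\mu$ is regular, every finite energy Haydys monopole of mass $\mu$ has a framing.
\end{proposition}

\begin{proof}
Let $D(a,\Psi)=(*da-d\Psi,-d^*a)$. This operator is formally self-adjoint, and $D^2=-\Delta$.

On unit balls far from the origin, $\|F_\nabla\|_{L^2}$ is small. So there is a Coulomb gauge $\nabla=d+A$ with $A$ small in $L^2_1$ \cite{U}. In this gauge, \eqref{eq:H} expresses $D(A,\Phi)$ and $D(a,\Psi)$ as quadratic polynomials in the fields. The fields are bounded in $L^6$, and bootstrapping bounds all their derivatives on smaller balls. By interpolation, $F_\nabla$, $\nabla\Phi$, $a$, $\Psi$ and all their covariant derivatives tend to zero at infinity.

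For large $r$ the field $\Phi$ is regular. It reduces $P$ to a $T$-bundle in which $\Phi$ is a $\ft$-valued function tending to $\mu$. Write $\nabla=\alpha+W$, where $\alpha$ is a $T$-connection and $W$ takes values in $\ft^\perp$. As $[W,\Phi]=(\nabla\Phi)^\perp$, the form $W$ tends to zero with all its derivatives. Put $c=(W,a^\perp,\Psi^\perp)$ and $S=*d_\alpha\oplus D_\alpha$. The off-diagonal part of \eqref{eq:H} gives
\[
 |Sc+[\mu,c]|=o(1)\,|c|\qquad(r\to\infty),
\]
because each remaining term is a product of a component of $c$ with a field that tends to zero.

The operator $S$ is symmetric and commutes with the skew operator $\ad_\mu$. Hence $\int\langle S(\chi c),[\mu,\chi c]\rangle=0$ for any rapidly decaying Lipschitz function $\chi$ supported where $r$ is large. Pair the last display with $\chi^2[\mu,c]$. Since $\ad_\mu$ is invertible on $\ft^\perp$, we get
\[
 \int\chi^2|c|^2\leqslant C\int|\chi|\,|d\chi|\,|c|^2 .
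\]
Take $\chi=\chi_0e^{-2\delta|x-x_0|}$, where $\chi_0$ is a fixed cutoff equal to $1$ near infinity and $\delta$ is small. The derivative of the exponential is absorbed by the left side, and $\|c\|_{L^2(B_1(x_0))}\leqslant Ce^{-2\delta|x_0|}$. By interpolation, $c$ and all its derivatives are $O(e^{-\delta r})$.

The diagonal part of \eqref{eq:H} now says that $*F_\alpha-d\Phi$ and $D(a^{\ft},\Psi^{\ft})$ decay exponentially with all derivatives. By the Bianchi identity, so does $\Delta\Phi$. Cut off $\Phi-\mu$ and $(a^{\ft},\Psi^{\ft})$ near the origin. They tend to zero, so by Liouville's theorem they are convolutions of Schwartz functions with the fundamental solutions of $\Delta$ and $D$. Therefore, for some $\kappa\in\ft$,
\[
 \nabla^j\big(\Phi-\mu+\kappa/2r,\ a^{\ft},\ \Psi^{\ft}\big)=O(r^{-2-j}).
\]
The flux of $F_\alpha$ is $2\pi\kappa$. So $\kappa$ is a charge, and our $T$-bundle is that of the Dirac monopole. The closed form $F_\alpha-F_{\alpha_\kappa}$ has $j$th derivative $O(r^{-3-j})$. Radial integration from infinity gives a primitive with $j$th derivative $O(r^{-2-j})$. The exterior of a ball is simply connected, so after a gauge transformation this primitive is $\alpha-\alpha_\kappa$.
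\end{proof}

\begin{lemma}\label{lem:unique}
If two framings of a complex monopole induce uniformly equivalent metrics, then they have the same charge, and the gauge transformation $g$ between them converges at infinity to an element of $T_\C$.
\end{lemma}

\begin{proof}
The charge is determined by the conjugacy class of $\Upsilon$. The transformation $g$ is bounded, $\Ad_g\mu\to\mu$, and $\nabla g=O(r^{-2})$. So $g=t\exp y$ for large $r$, with $y\to0$ off-diagonal. Here $t$ is a $T_\C$-valued function with $dt=O(r^{-2})$, and such a function converges.
\end{proof}

\subsection{Harmonic metrics}

A \emph{metric} $H$ on $P_\C$ is a reduction to $G$, that is, a section of the associated bundle with fiber $G_\C/G$. It splits a pair $(\bA,\Upsilon)$ into real and imaginary parts. Put $\bD H=(d_\bA H,\Upsilon\cdot H)$. Then $|\bD H|^2=|a|^2+|\Psi|^2$, and the gradient of $\frac12\int|\bD H|^2$ is, up to sign,
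\[
 M(H)=d_\nabla^*a+[\Psi,\Phi].
\]
We call $H$ \emph{harmonic} if $M(H)=0$. Thus a Haydys monopole is a complex monopole with a harmonic metric.

Harmonic metrics were introduced for flat connections in \cite{Co,D87}; see \cite{PSZ} for nonflat connections on compact K\"ahler manifolds. We use two standard consequences of the nonpositive curvature of $G_\C/G$. The functional $\int|\bD H|^2$ is convex along pointwise geodesics, and the function $\vartheta=\dist(H,H')$ satisfies, weakly,
\begin{align}
 \Delta\vartheta&\geqslant-|M(H)|-|M(H')|,\label{eq:sub}\\
 \tfrac12\Delta\vartheta^2&\geqslant\big(|\bD H|-|\bD H'|\big)^2-\vartheta\big(|M(H)|+|M(H')|\big).\label{eq:sub2}
\end{align}
For maps these inequalities are in \cite{SY}. Flatness plays no role in them. Indeed, regard the pair as a translation invariant connection on $\R^4$. In a radial gauge centered at a given point, both the connection form and its divergence vanish at that point.

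\begin{lemma}\label{lem:dirichlet}
Let $(\bA,\Upsilon)$ be a smooth pair on a closed ball and $H_0$ a metric. There is a unique harmonic metric equal to $H_0$ on the boundary, and it minimizes $\int|\bD H|^2$ for these boundary values. Every harmonic metric $H$ satisfies interior $C^j$ bounds that depend only on $\sup\dist(H,H_0)$ and on smooth bounds for the pair in an $H_0$-unitary gauge.
\end{lemma}

\begin{proof}
Uniqueness and minimality follow from \eqref{eq:sub} and convexity. For existence, choose a gauge in which $H_0$ is constant, multiply the connection form and $\Upsilon$ by $s\in[0,1]$, and use the continuity method. Openness holds because the second variation is positive on variations that vanish at the boundary. Inequality \eqref{eq:sub} bounds $\dist(H,H_0)$.

Suppose that $|dH|$ were unbounded. Rescaling would produce a nonconstant bounded harmonic map to $G_\C/G$, defined either on $\R^3$ or on a half-space with constant boundary values. The first case is excluded by \cite{Ch}. In the second, the distance to the boundary value is bounded, subharmonic and zero on the boundary, so it vanishes. Thus $|dH|$ is bounded, and elliptic regularity bounds the higher derivatives. The same rescaling argument gives the interior bounds.
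\end{proof}

\begin{proposition}\label{prop:harmonic}
Forgetting the metric identifies $\cM_H(\mu,\kappa)$ with the set of framed complex monopoles, modulo complex gauge transformations that tend to the identity.
\end{proposition}

\begin{proof}
Given a framed complex monopole, let $H_0$ be a metric that agrees near infinity with that of the Dirac bundle. By \eqref{eq:framing}, $|\bD H_0|=O(\rho^{-2})$ and $|M(H_0)|=O(\rho^{-3})$. Let $H_R$ solve the Dirichlet problem on $B_R$. Since $\Delta\rho^{-1/2}\leqslant-\frac14\rho^{-5/2}$, inequality \eqref{eq:sub} gives
\begin{equation}\label{eq:barrier}
 \dist(H_R,H_0)\leqslant C\rho^{-1/2}.
\end{equation}
By Lemma \ref{lem:dirichlet}, a subsequence converges to a harmonic metric $H$ with $\int|\bD H|^2\leqslant\int|\bD H_0|^2<\infty$. By the interior bounds and interpolation, $H$ approaches $H_0$ at infinity with all derivatives. So \eqref{eq:mass} holds and $(a,\Psi)\in L^2\cap L^\infty$.

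Elliptic estimates for \eqref{eq:H2} and \eqref{eq:H3} on unit balls give $\nabla(a,\Psi)\in L^2$. As $F_\bA=*d_\bA\Upsilon=O(r^{-2})$, the other terms of the energy are finite too. Proposition \ref{prop:asym} now provides a unitary framing. By Lemma \ref{lem:unique} it differs asymptotically from the given framing by a constant. This constant lies in $T$ by \eqref{eq:barrier}, so it can be removed. This proves surjectivity.

For injectivity, note that the distance between two harmonic metrics asymptotic to $H_0$ is subharmonic and tends to zero, so it vanishes.
\end{proof}

\section{The twistor correspondence}\label{sec:3}

In this section $\mu$ is regular. We introduce twistor data and the space $Z$ in Section \ref{sec:data}. We pass from monopoles to twistor data in Section \ref{sec:direct} and back in Section \ref{sec:inverse}, and we conclude in Section \ref{sec:proof1}.

\subsection{Twistor data}\label{sec:data}

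Let $\TT=T\PP^1$ be the space of oriented lines in $\R^3$, with coordinates $(\eta,\zeta)$. Put
\[
 n(\zeta)=(1-\zeta^2,\ i(1+\zeta^2),\ -2\zeta),\qquad p_x(\zeta)=x\cdot n(\zeta),\qquad C_x=\{\eta=p_x(\zeta)\}.
\]
The dot product on $\C^3$ is complex bilinear, and $x^2=x\cdot x$. For real $x$, the point $(p_x(\zeta),\zeta)$ is the line through $x$ whose unit direction $u$ satisfies $n\times u=in$. The \emph{Lax operators} of a pair $(\bA,\Upsilon)$ are
\begin{equation}\label{eq:lax}
 \nabla^\bA_u-i\Upsilon,\qquad\nabla^\bA_n,\qquad\partial_{\bar\zeta}\qquad\text{on }\R^3\times\PP^1 .
\end{equation}
The first defines the \emph{scattering equation} along each line.

We use the correspondence of Ward and Hitchin \cite[Section 4]{Hi}, with the reality conditions omitted. For a complex monopole, the frames that solve the scattering equation form a holomorphic $G_\C$-bundle $\cP$ on $\TT$. Its holomorphic sections are those annihilated by all three operators \eqref{eq:lax}. This is an equivalence between complex monopoles and holomorphic bundles that are trivial on $C_x$ for all $x\in\R^3$. The fiber of $P_\C$ at $x$ is recovered as the set of holomorphic sections of $\cP$ over $C_x$.

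The constant Abelian field $\Upsilon=im$ corresponds to a line bundle $L^m$. Its sections satisfy $f_0=e^{-m\eta/\zeta}f_\infty$ in the two standard charts, and it is trivialized over $C_x$ by $f_0=e^{-mp_x'/2}$, where the prime is $d/d\zeta$.

For the Dirac monopole, the solutions along forward and backward half-lines form $T_\C$-bundles $\cT^+$ and $\cT^-$. If $\nu$ is a weight with $\nu(\mu)=im$ and $\nu(\kappa)=ik$, then the associated line bundles are $\nu(\cT^\pm)=L^m(\mp k)$. Transport along the lines that miss the origin is multiplication by $\eta^k$; compare \cite[Sections 5 and 6]{Hi}.

Let $V_j$ be the fundamental representations. Let $v_j\in V_j$ be a highest weight vector and $v_j^*\in V_j^*$ the dual lowest weight vector. Suppose that $\cP$ has reductions $\cP^\pm$ to $B^\pm$, with isomorphisms $\cP^\pm/N^\pm\cong\cT^\pm$. Then $v_j$ and $v_j^*$ define embeddings
\[
 s_j^+\colon\omega_j(\cT^+)\to V_j(\cP),\qquad s_j^-\colon\omega_j(\cT^-)^{-1}\to V_j^*(\cP),
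\]
which determine the reductions and the isomorphisms. Their pairing is a section $q_j$ of $\cO(2k_j)$. The two reductions are opposite exactly where no $q_j$ vanishes.

\begin{definition}
A \emph{twistor datum} is a triple $(\cP,\cP^+,\cP^-)$ with isomorphisms as above, such that each $q_j$ is a monic polynomial of degree $k_j$ in $\eta$.
\end{definition}

Restrict a datum to $U\times\C$, where $U$ is a disc in the $\zeta$-plane. Choose a section of $\cP^-$ that lifts the standard frame of $\cT^-$. Then $\cP^+$ becomes a map $f\colon U\times\C\to G_\C/B^+$, which lies in the big cell $N^-$ for large $|\eta|$. There is a unique factorization $f=f_0f_\infty$ in $N^-$, where $f_0$ is entire in $\eta$, and $f_\infty$ is holomorphic and equal to $1$ at $\eta=\infty$. This follows by splitting Laurent series, inductively along the central series of $N^-$.

So there is exactly one choice of section for which $f(\zeta,\cdot)$ is a based rational map. Its degree is $(k_j)$, because it meets the Schubert divisors in the zeros of the $q_j$. Conversely, any holomorphic map $U\to\Rat_\kappa$ defines a datum over $U\times\C$. The isomorphism $\cP^+/N^+\cong\cT^+$ is fixed by requiring the $q_j$ to be monic.

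To pass to the other chart, replace $(\eta,\zeta)$ by $(\eta/\zeta^2,1/\zeta)$, act on $f$ by the transition function of $\cT^-$, and factorize again. This is a biholomorphism of $\C^*\times\Rat_\kappa$. We define $Z\to\PP^1$ by using it to glue two copies of $\C\times\Rat_\kappa$. By construction we have the following.

\begin{lemma}\label{lem:data}
Isomorphism classes of twistor data correspond bijectively to holomorphic sections $\sigma\in\Gamma$ of $Z$. The data $(\cP_\sigma,\cP_\sigma^\pm)$ form a holomorphic family over $\Gamma$.
\end{lemma}

Here $\Gamma$ is a complex space by \cite{Dou}, with the topology of uniform convergence.

\begin{example}
Let $G=\SU(2)$ and $\mu=\diag(im,-im)$. The denominator and numerator of the rational map show that a point of $\Gamma$ is a compact curve $S\in|\cO(2k)|$ together with a trivialization of $L^{-2m}|_S$. The curve need not be real or reduced.
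\end{example}

\subsection{From monopoles to twistor data}\label{sec:direct}

The next construction is that of \cite{Hi,M84}. We include it to show that it does not use reality and that it retains the framing.

\begin{proposition}\label{prop:direct}
A framed complex monopole determines a twistor datum in $\Gamma^\circ$, and the datum determines the framed monopole up to equivalence. In particular $k_j\geqslant0$.
\end{proposition}

\begin{proof}
Let $e$ be a local holomorphic frame of $\omega_j(\cT^+)$. View it as a solution of the Lax equations of the Dirac monopole, with values in the line of $v_j$. For large $r$, the weight $\omega_j$ decays fastest in the forward direction. So the Dirac transport from $x+tu$ back to $x$ has norm at most $|e(x)|/|e(x+tu)|$.

When $x\cdot u\geqslant0$, we have
\[
 \int_0^\infty\big(|b|+(r+t)|\nabla b|\big)(x+tu)\,dt=O(1/r).
\]
Write the scattering equation as a Volterra equation integrated from $t=+\infty$. For large $r$ this equation is a contraction. It has a unique solution $s$ with
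\begin{equation}\label{eq:levinson}
 |s-e|=O(1/r)\,|e|,
\end{equation}
and every solution that is $o(|e|)$ vanishes. Differentiating the Volterra equation for the ratio $s/e$ shows that the first derivatives of this ratio in $x$ and $u$ are $O(1/r)$.

It follows that $\nabla^\bA_ns$ is a solution of the scattering equation that is $o(|e|)$, so it vanishes. The commutator of $\partial_{\bar\zeta}$ with the scattering operator is a multiple of $\nabla_n^\bA$, so the same argument gives $\partial_{\bar\zeta}s=0$. Thus $e\mapsto s$ is a holomorphic embedding $s_j^+$.

Along each line, the tuple $(s_j^+)_j$ is the limit of the tuples of solutions that equal the Dirac ones at time $t$, as $t\to\infty$. These lie in the orbit $G_\C\cdot(v_j)_j=G_\C/N^+$. A limit with nonzero components lies in this orbit too, because $G_\C/B^+$ is compact. This defines $\cP^+$ and its isomorphism with $\cT^+$. The backward direction gives $\cP^-$.

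On a line at a large distance $\varrho$ from the origin, $\int|b|=O(1/\varrho)$. The Volterra estimates then hold along the whole line, and $q_j/\eta^{k_j}=1+O(1/\varrho)$. As $q_j$ is entire in $\eta$, it is a monic polynomial of degree $k_j\geqslant0$.

An isomorphism of data gives a complex gauge transformation $g$ between the monopoles. Apply \eqref{eq:levinson} and its backward version at $x$, with $u\perp x$. They show that $g(x)$ maps a point close to $((v_j),(v_j^*))\in G_\C/N^+\times G_\C/N^-$ to another such point. The opposite pairs form an open subset of this product, on which $G_\C\times T_\C$ acts simply transitively. Hence $g(x)\to1$.
\end{proof}

\subsection{From twistor data to monopoles}\label{sec:inverse}

For large $x$, the curve $C_x$ meets the zeros of the $q_j$ only in two small discs. We show that the non-Abelian part of $\cP|_{C_x}$ is carried by these discs and is exponentially small.

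\begin{proposition}\label{prop:inverse}
Let $\sigma\in\Gamma$. Then $C_x$ is not a jumping line for large real $x$. The resulting complex monopole near infinity has a framing whose associated embeddings $s_j^\pm$ are those of $\sigma$. All bounds are locally uniform in $\sigma$.
\end{proposition}

\begin{proof}
Rotate so that $x=(0,0,r)$. The rotated data stay in a compact subset of $\Gamma$, so all bounds below are uniform. Let $y\in\C^3$ with $|y-x|\leqslant cr$, where $c$ is small, and write $p=p_y$. This polynomial has a root $\zeta_+$ near $0$ and a root $\zeta_-$ near $\infty$. Let
\[
 D_+=\{|\zeta-\zeta_+|\leqslant R_1/r\},
\]
and define $D_-$ in the same way using the coordinate $1/\zeta$. For a large constant $R_1$, no $q_j$ vanishes on $C_y$ outside the concentric discs of half the radius. There $\cP^0=\cP^+\cap\cP^-$ is a $T_\C$-bundle isomorphic to both $\cT^+$ and $\cT^-$.

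\emph{Step 1: the Dirac frame.} Define a $T_\C$-valued function $t$ by
\[
 \nu(t)=e^{-mp'/2}\Big(\frac{p}{\zeta-\zeta_+}\Big)^{-k}r^{k/2},\qquad\text{where }\nu(\mu)=im,\quad\nu(\kappa)=ik .
\]
It represents a section of $\cT^+$ on $C_y$ away from $\zeta_-$. After multiplication by $\eta^k=p^k$, it represents a section of $\cT^-$ away from $\zeta_+$. Together these define a frame $\varphi_D$ of the Dirac bundle. It is holomorphic in $y$ and within a bounded factor of a unitary frame at real points.

\emph{Step 2: the Abelian correction.} Lift the two sections to sections $\varphi^\pm$ of $\cP^0$. In the weight $\omega_j$ they differ by $q_j/\eta^{k_j}$, which is $1+O(1/r)$ for $\frac13\leqslant|\zeta|\leqslant3$. Split the Laurent series of the logarithm. We get $\ft_\C$-valued holomorphic functions $f_+$ on $|\zeta|\leqslant2$ and $f_-$ on $|\zeta|\geqslant\frac12$, both $O(1/r)$, with $\varphi^+e^{f_+}=\varphi^-e^{f_-}$. This is a section of $\cP$ over $C_y\setminus(D_+\cup D_-)$.

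\emph{Step 3: the discs.} The part of $C_y$ over $D_+$ lies in a fixed compact subset of the first chart of $\TT$. On this chart, choose a section $\phi^+$ of $\cP^+$ that lifts the standard frame of $\cT^+$. Let $\phi^0$ be the lift of the same frame to $\cP^0$. Then $\phi^+=\phi^0\gamma$, where $\gamma$ takes values in $N^+$ and is uniformly bounded over $\partial D_+$.

Over $D_+$ we use the section $\phi^+te^{f_+}$. On $\partial D_+$ it differs from the section of Step 2 by $(te^{f_+})^{-1}\gamma\,(te^{f_+})$. On $D_+$ we have $\Re(-p'/2)\geqslant r/2$, so $|\beta(t)|$ grows exponentially in $r$ for every positive root $\beta$. The discrepancy is therefore $1+O(e^{-\delta r})$. The same holds at $D_-$, using $\cP^-$.

The Cauchy operator of $\partial D_+\cup\partial D_-$ is bounded on $L^2$ uniformly in $r$. A Neumann series thus solves the Riemann--Hilbert problem with these two jumps. Its solution $g$, normalized by $g(1)=1$, is $1+O(e^{-\delta r})$ on the band $\frac12\leqslant|\zeta|\leqslant2$ and on the two half-size discs. We obtain a global section $\varphi$ of $\cP|_{C_y}$, holomorphic in $y$, with
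\begin{equation}\label{eq:phi}
 \varphi=\varphi^+e^{f_+}g\ \text{ on the band},\qquad\varphi=\phi^+te^{f_+}g\ \text{ on }D_+ .
\end{equation}
In particular, $C_y$ is not a jumping line.

\emph{Step 4: the framing.} On the band, $\cP$ is induced from $\cP^0\cong\cT^+$. By \eqref{eq:phi}, the Lax operators of our monopole in the frame $\varphi$ are the gauge transforms by $e^{f_+}g$ of those of the Dirac monopole in the frame $\varphi_D$. The Lax operators at $\zeta=\pm1$ determine the pair. So Cauchy's estimates in $y$ give \eqref{eq:framing} on the real ball of radius $cr/2$, for the identification $\varphi_D\mapsto\varphi$.

Where two such balls overlap, we compare the two identifications through $\cP^0\cong\cT^+$ at a direction lying in both bands. They differ by a diagonal factor whose logarithm has $j$th derivative $O(r^{-1-j})$, and by a factor exponentially close to $1$. A partition of unity whose $j$th derivatives are $O(r^{-j})$ patches them to a framing.

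\emph{Step 5: the flags.} Fix a line at distance less than $1$ from the origin, and let $x$ go to infinity along it in the forward direction. As a point of $C_x$, this line lies over the half-size disc in $D_+$. By \eqref{eq:phi}, the solution $\phi^+v_j$ is given in the frame $\varphi$ by $g^{-1}e^{-f_+}t^{-1}v_j$. The corresponding Dirac solution is $t^{-1}v_j$. Hence $\phi^+v_j$ satisfies \eqref{eq:levinson}. So the two definitions of $s_j^+$ agree on an open set of lines, and by analytic continuation they agree everywhere. The argument for $s_j^-$ is the same.
\end{proof}

\subsection{The proof of Main Theorem \ref{thm:1}}\label{sec:proof1}

\begin{proof}
Part (a) follows from Proposition \ref{prop:asym}, Lemma \ref{lem:unique} and Proposition \ref{prop:direct}.

For (b), Propositions \ref{prop:harmonic}, \ref{prop:direct} and \ref{prop:inverse} show that scattering is a bijection onto $\Gamma^\circ$. It is continuous, because solutions of the Volterra equation depend continuously on $b$ when the bounds \eqref{eq:framing} are uniform. Conversely, let $\sigma_n\to\sigma$ in $\Gamma^\circ$. The corresponding complex monopoles converge on compact sets and satisfy \eqref{eq:framing} uniformly. Hence the constants in \eqref{eq:barrier} and in the proof of Proposition \ref{prop:asym} are uniform. So every subsequence of the framed Haydys monopoles has a convergent subsequence, and the limit has datum $\sigma$. This proves that the inverse is continuous.

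For (c), the jumping condition is closed in $\Gamma\times\R^3$. By Proposition \ref{prop:inverse} it can hold only for bounded $x$, locally uniformly in $\sigma$. So $\Gamma^\circ$ is open.

The space $\Rat_\kappa$ is a smooth affine variety; see \cite{FKMM} and \cite[Section 1.1]{BDF}. Embed it as a closed subvariety of a vector space. In each chart of $Z$, the coordinates of $\sigma(\zeta)$ are holomorphic functions on $\Gamma$, and they separate points. On the holomorphic hull of a compact set, they are bounded uniformly for $|\zeta|\leqslant2$ in both charts. By Montel's theorem the hull is compact. So $\Gamma$ is Stein.

It remains to find a holomorphic function on $\Gamma^\circ$ that is unbounded on a given sequence $\sigma_n\to\sigma\notin\Gamma^\circ$. Let $C_x$ be a real jumping line of $\sigma$, and let $V$ be a faithful representation of $G_\C$. A $G_\C$-bundle $\cP$ on $C_x$ is trivial exactly when $H^0(C_x,V(\cP)(-1))=0$. The bundle $V(\cP)(-1)$ has Euler characteristic zero. So the sections for which $C_x$ jumps form the zero set of the canonical section $\theta_x$ of a determinant line bundle on $\Gamma$. By Cartan's Theorem A, this line bundle has a section $\theta$ with $\theta(\sigma)\neq0$. Then $\theta/\theta_x$ is the required function.
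\end{proof}

\begin{remark}
The complex monopole constructed from $\sigma$ depends holomorphically on $\sigma$. So the complex structure of $\Gamma^\circ$ is the one induced by multiplication by $i$ on pairs $(\bA,\Upsilon)$, which is called $I_1$ in \cite{NO}. Evaluation at $\zeta=0$ is a holomorphic map $\cM_H\to\Rat_\kappa$. It extends the scattering bijection $\cM_B\to\Rat_\kappa$ to the whole Haydys moduli space.
\end{remark}

\section{On the topology of the moduli space}\label{sec:4}

In this section $G=\SU(N)$, $\mu=i\diag(m_1,\dots,m_N)$ and $\kappa=i\diag(1,0,\dots,0,-1)$, so that every $k_l$ equals $1$. Put
\[
 \ell_l=m_l-m_{l+1}>0,\qquad z_l=m_1-m_l,\qquad\Lambda=z_N .
\]
We describe $\cM_H$ by complex Sturm--Liouville operators on $[0,\Lambda]$, define an invariant of these operators, and show that it takes both of its values.

\subsection{Monopoles of charge $(1,\dots,1)$}

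For real data, the operator in the next proposition is familiar from the Nahm description of these monopoles; compare \cite{M97}.

\begin{proposition}\label{prop:chain}
We have $\Gamma\cong\C^3\times\C^*\times\C^{4(N-2)}$. There is a holomorphic surjection from $\Gamma$ onto the set of \emph{chains}
\[
 X_1,\dots,X_{N-1}\in\C^3,\qquad d_2,\dots,d_{N-1}\in\C,\qquad d_l^2=(X_{l-1}-X_l)^2,
\]
such that $q_l=\eta-p_{X_l}$. Given a chain, let $X(z)=X_l$ on $[z_l,z_{l+1})$, and let $\psi_x$ solve
\begin{equation}\label{eq:SL}
 \psi''=\Big((x-X(z))^2+\sum_ld_l\,\delta_{z_l}\Big)\psi,\qquad\psi(0)=0,\quad\psi'(0)=1 .
\end{equation}
Then $C_x$ is a jumping line if and only if $\psi_x(\Lambda)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the rational maps.} Let $F_1\subset\dots\subset F_{N-1}$ be a point of $\Rat_\kappa$. Each $F_l$ is a based line in a Grassmannian. So it is the graph of $R^{(l)}/(\eta-w_l)$, where $R^{(l)}=(R_{ji})_{i\leqslant l<j}$ has rank one. The inclusions $F_{l-1}\subset F_l$ say that $R_{ji}$ does not depend on $l$, and that
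\begin{equation}\label{eq:R}
 R_{jl}R_{li}=(w_{l-1}-w_l)R_{ji}\qquad(i<l<j).
\end{equation}

We claim that $R_{N1}\neq0$. Let $j$ be the largest index with $R_{j1}\neq0$. If $j<N$, then $R_{si}\neq0$ for some $i\leqslant j<s$. But $R_{s1}=0$, so $R_{si}R_{j1}=0$. This follows from \eqref{eq:R} if $i=j$, and from the rank of $R^{(j-1)}$ if $i<j$. The contradiction proves the claim.

Therefore $R_{ji}=\beta_j\alpha_i$, with $\beta_j=R_{j1}$ and $\alpha_i=R_{Ni}/R_{N1}$. As a map to $N^-$, the general point of $\Rat_\kappa$ is
\[
 f_{jl}=\frac{\beta_j\alpha_l}{\eta-w_l}\quad(j>l),\qquad\alpha_1=1,\quad\beta_N\neq0,\quad\alpha_l\beta_l=w_{l-1}-w_l\quad(1<l<N).
\]

\emph{Step 2: the sections.} Under the transition map of $Z$, the point $w_l$ transforms in $\cO(2)$. The residue $y_l=\beta_{l+1}\alpha_l$ of $f_{l+1,l}$ transforms in the fiber at $\eta=w_l$ of $\mathrm{Hom}(\cT^-_l,\cT^-_{l+1})(2)$. Here
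\[
 \cT_1^-=L^{m_1}(1),\qquad\cT_l^-=L^{m_l}\ \ (1<l<N),\qquad\cT_N^-=L^{m_N}(-1).
\]
The $w_l$ and $y_l$ are coordinates on a dense open subset of $\Rat_\kappa$. So these rules determine the transition map, which merely rescales each $\alpha_l$ and $\beta_l$.

Along a section, $w_l=p_{X_l}$ for some $X_l\in\C^3$. Define $c_l$ by $c_1=1$ and $c_l/c_{l+1}=e^{\ell_lp'_{X_l}/2}$, which is the trivialization of $L^{-\ell_l}$ over $C_{X_l}$. Put $\hat\alpha_l=\alpha_l/c_l$ and $\hat\beta_l=c_l\beta_l$. The rules above say that $\hat\beta_N$ is a nonzero constant and that, for $1<l<N$, the functions $\hat\alpha_l$ and $\hat\beta_l$ are polynomials of degree at most one. The only constraints are
\[
 p_{X_{l-1}}-p_{X_l}=\hat\alpha_l\hat\beta_l .
\]
So $X_1$, $\hat\beta_N$ and these polynomials are global coordinates on $\Gamma$. Put $d_l=\frac12(\hat\alpha_l'\hat\beta_l-\hat\alpha_l\hat\beta_l')$. The map $\hat\alpha_l\otimes\hat\beta_l\mapsto(X_{l-1}-X_l,d_l)$ is a linear isomorphism $\C^2\otimes\C^2\to\C^4$. It takes the decomposable tensors onto the cone $d_l^2=(X_{l-1}-X_l)^2$. This gives the surjection.

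\emph{Step 3: the jumping lines.} Let $E$ be the rank $N$ bundle associated with $\cP$. The reduction $\cP^-$ filters $E(-1)|_{C_x}$ with successive quotients $\cO,\cO(-1),\dots,\cO(-1),\cO(-2)$, the last being a subbundle. So $C_x$ jumps exactly when the connecting map $H^0(\cO)\to H^1(\cO(-2))$ vanishes. We show that, up to a fixed normalization, this map is $\hat\beta_N\psi_x(\Lambda)$. Both are continuous in $(\sigma,x)$, so we may assume that $(\sigma,x)$ is generic.

Let $p_l=p_{X_l-x}$, so that $q_l=-p_l$ on $C_x$. In the trivializations of the $L^m$ over $C_x$ we have $y_l=e^{\ell_lp_l'/2}\hat\beta_{l+1}\hat\alpha_l$. Write a section of $E(-1)$ as $fh$, where the components $h_l$ are meromorphic. Near a zero of $q_l$, the matrix $f$ is the product of a holomorphic unipotent matrix and $1+y_lE_{l+1,l}/q_l$, where $E_{l+1,l}$ is a matrix unit. So regularity means that $h_{l+1}$ has the principal parts of $y_lh_l/p_l$ at the zeros of $p_l$, and no other poles.

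Start from $h_1=1$. For $l<N-1$ we get $h_{l+1}=g_l/p_l$, where $g_l$ has degree at most one and $g_l\equiv y_lh_l$ modulo $p_l$. The connecting map is the sum of the residues of $y_{N-1}h_{N-1}\,d\zeta/p_{N-1}$ at the zeros of $p_{N-1}$. Define
\[
 \psi(z)=\sum_{p_l=0}\Res\ e^{(z-z_l)p_l'/2}\,\hat\alpha_lh_l\,\frac{d\zeta}{p_l},\qquad z\in[z_l,z_{l+1}].
\]
Then the connecting map is $\hat\beta_N\psi(\Lambda)$. We have $\psi(0)=0$ and $\psi'(0)=1$. Since $(p_l'/2)^2\equiv(x-X_l)^2$ modulo $p_l$, equation \eqref{eq:SL} holds between the nodes.

At the node $z_l$, the function that multiplies $d\zeta/p$ can be taken to be $g_{l-1}/\hat\beta_l$ on both sides, with $p=p_{l-1}$ on the left and $p=p_l$ on the right. On the right this uses $p_{l-1}\equiv\hat\alpha_l\hat\beta_l$ modulo $p_l$. Write $g_{l-1}/\hat\beta_l=c+\tilde c/(\zeta-\zeta_0)$. Then
\[
 \psi=-\tilde c/p(\zeta_0),\qquad\psi'=c+\tfrac12p'(\zeta_0)\psi .
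\]
As $\hat\beta_l(\zeta_0)=0$, we have $p_{l-1}(\zeta_0)=p_l(\zeta_0)$ and $\frac12(p_l'-p_{l-1}')(\zeta_0)=d_l$. So $\psi$ is continuous and $\psi'$ jumps by $d_l\psi$. Hence $\psi=\psi_x$.
\end{proof}

\begin{example}\label{ex:one}
For $N=2$ we have $\psi_x(\Lambda)=\sinh(\Lambda s)/s$, where $s^2=(x-X)^2$. As $x$ ranges over $\R^3$, the real values of $s^2$ fill $[-|\Im X|^2,\infty)$. So there is no real jumping line exactly when $|\Im X|<\pi/\Lambda$. Thus the charge one $\SU(2)$ Haydys monopoles are the complex translates of the BPS monopole by the vectors in this tube.
\end{example}

\subsection{An invariant}

A \emph{potential} is an expression $V_x=(x-X(z))^2+W$ on an interval $[0,\Lambda]$. Here $X$ is piecewise constant, and $W$ is the sum of a piecewise constant complex function and finitely many point masses. Let $\psi_x$ solve $\psi''=V_x\psi$ with $\psi(0)=0$ and $\psi'(0)=1$. Call $V$ \emph{regular} if $\psi_x(\Lambda)\neq0$ for all $x\in\R^3$.

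For large $|x|$, depending only on $\sup|X|$ and the total variation $|W|$, the function $\psi_x$ has no zero $z>0$. Indeed, integration by parts on $[0,z]$ would give
\begin{equation}\label{eq:large}
 \|\psi'\|^2+\tfrac12|x|^2\|\psi\|^2\leqslant|W|\sup|\psi|^2\leqslant2|W|\,\|\psi\|\,\|\psi'\| .
\end{equation}

Consider the \emph{state} $\xi=\psi'/\psi\in\PP^1$. A point mass translates $\xi$. We make $\xi$ continuous by inserting an interval at each point mass, along which the translation is performed linearly. Let $V$ be regular, $R$ large and $z_*>0$ small. Then $\xi$ maps the four-dimensional ball $B_R\times[z_*,\Lambda]$ to $\PP^1$, and its boundary to $\C$. This defines a class
\[
 \nu(V)\in\pi_4(\PP^1,\C)=\pi_4(S^2)=\mathbb Z/2 .
\]

\begin{lemma}\label{lem:stable}
Let $V$ be regular. Let $V^n$ be potentials with $\sup|X^n|$ and $|W^n|$ bounded, such that $\int_0^zV_x^n\to\int_0^zV_x$ uniformly in $z$ and locally uniformly in $x$. Then for large $n$ the potential $V^n$ is regular and $\nu(V^n)=\nu(V)$.
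\end{lemma}

\begin{proof}
With $Q=\int_0^zV_x$, the pair $(\psi,\psi'-Q\psi)$ solves a linear system whose coefficients are polynomials in $Q$. So $(\psi,\psi')$ converges uniformly for bounded $x$. The remaining $x$ are covered by \eqref{eq:large}.
\end{proof}

Thus $\nu$ is a locally constant function on $\cM_H=\Gamma^\circ$. It vanishes on $\cM_B$. Indeed, the curves $q_l=0$ of a Bogomolny monopole are invariant under reversal of lines \cite{Hi,M84}. So the $X_l$, and hence the $d_l$, are real. Then $\xi$ takes its values in the circle $\R\cup\{\infty\}$.

\subsection{Preparation for the proof of Main Theorem \ref{thm:2}}

We now regard $(X,W)$ as a control, which steers the states $\xi(x)$ for all $x$ at once. Lie brackets give approximate control over bounded sets of $x$, as in the control of ensembles \cite{LK}. The difficulty is to prevent zeros of $\psi_x$ for all other $x$. We do this by keeping those states in the upper half-plane $\HH$.

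A \emph{block} is a potential on some interval, with $X$ real and without point masses. It acts on states by a family of M\"obius maps $g(x)$. Along a block,
\begin{equation}\label{eq:flux}
 \Im(\bar\psi\psi')'=(\Im W)\,|\psi|^2 .
\end{equation}
We call the block \emph{passive} if $\Im W\geqslant0$. Along a passive block, a state in $\HH$ stays in $\HH$, for every $x\in\R^3$. A \emph{strict contraction} is a M\"obius map that sends the closure of $\HH$ in $\PP^1$ into $\HH$.

\begin{lemma}\label{lem:passive}
Let $B\subset\R^3$ be a closed ball. Let $\cS\subset C(B,\mathrm{PSL}_2(\C))$ be the closure of the semigroup of maps given by passive blocks. Then $\cS$ contains $C(B,\mathrm{PSL}_2(\R))$ and all continuous families of strict contractions.
\end{lemma}

\begin{proof}
Let $Y\in\R^3$ and $\Im c\geqslant0$. As $\delta\to0$, the block of length $\delta$ with $X=Y/\delta$ and $W=c/\delta-X^2$ converges to $\xi\mapsto\xi+c-2x\cdot Y$. The block of length $\pi/2\omega$ with $X=0$ and $W=-\omega^2$ acts on $(\psi,\psi')$ by
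\[
 Q_\omega=\begin{pmatrix}O(\omega^{-2})&\omega^{-1}+O(\omega^{-3})\\-\omega+O(\omega^{-1})&O(\omega^{-2})\end{pmatrix}.
\]
As $\omega\to\infty$, we have $Q_{s\omega}Q_\omega\to-\diag(1/s,s)$. So $\cS$ contains the constant dilations. It then contains the limit of $\diag(\omega,1/\omega)Q_\omega$, which is $\xi\mapsto-1/\xi$. Hence it contains all constant real maps.

Consider the set of $A\in C(B,\mathfrak{sl}_2(\R))$ such that $\exp(tA)\in\cS$ for all real $t$. By the product formulas for sums and commutators, it is a closed Lie subalgebra. It contains the constants and the affine multiples of a nilpotent element. As $\mathfrak{sl}_2(\R)$ is simple, it contains all polynomial maps, and hence all continuous maps. The group $C(B,\mathrm{PSL}_2(\R))$ is connected, so it lies in $\cS$.

Conjugating $\xi\mapsto\xi+i$ by dilations gives $\xi\mapsto\xi+is(x)$, for any continuous $s>0$. The map $\xi\mapsto is-1/(\xi+is)$ sends $\HH$ onto a hyperbolic disc of radius $\frac12\log(1+s^{-2})$, and this radius takes each positive value once. Every continuous family of strict contractions is obtained from a family of such maps by composing on both sides with real families.
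\end{proof}

\begin{lemma}\label{lem:active}
There are $R\geqslant2$ and blocks $g_\epsilon$, depending continuously on small $\epsilon\geqslant0$, with $W=0$ for $\epsilon=0$ and the following properties.
\begin{enumerate}
\item[(i)] If $|x|\leqslant1$ and $\epsilon>0$, then $g_\epsilon(x)^{-1}$ is a strict contraction.
\item[(ii)] If $|x|\geqslant R$, a state that starts in $\HH$ stays finite along the block and ends in $\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[0,3]$ take $X=0$ and $W=i\epsilon w$, where $w=-C$ on $[1,2]$ and $w=1$ elsewhere. Choose $C$ so large that $\int w|\psi|^2<0$ for all nonzero solutions with $|x|\leqslant1$ and $\epsilon=0$. This persists for small $\epsilon$, and \eqref{eq:flux} gives (i).

The function $U=|\psi|^2$ satisfies $U''\geqslant2|x|^2U$. By comparison,
\[
 2\cosh(\sqrt2|x|)\,U(z)\leqslant U(z-1)+U(z+1)\qquad(1\leqslant z\leqslant2).
\]
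If $2\cosh(\sqrt2R)\geqslant C$ and $|x|\geqslant R$, it follows that $\int wU\geqslant0$. By \eqref{eq:flux}, the final state lies in $\HH$. If $\psi(z_0)=0$, apply the same argument to the function that equals $U$ on $[0,z_0]$ and vanishes afterwards. It gives $\Im(\bar\psi\psi')(z_0)>0$, which is absurd. This proves (ii).
\end{proof}

\begin{proposition}\label{prop:exotic}
There is a regular block $V$ with $\nu(V)\neq0$.
\end{proposition}

\begin{proof}
Let $B$ be the closed ball of the radius $R$ from Lemma \ref{lem:active}. Let $\cF$ be the component of the constant map $i$ in $\{f\in C(B,\PP^1):f(\partial B)\subset\HH\}$. It contains the contractible open subset $\cF_0=C(B,\HH)$, and $\pi_1(\cF)=\pi_4(\PP^1,\HH)=\mathbb Z/2$. So the universal cover $\widetilde\cF$ contains two copies of $\cF_0$. We call one of them the base copy.

Each element of $\cS$ preserves $\cF$ and $\cF_0$. It therefore has a unique lift to $\widetilde\cF$ that preserves the base copy, and this lift depends continuously on the element. By continuity, the lifted path of states along a passive block is given by this lifted action.

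Start from $\psi(0)=0$ with a block with $X=0$ and $W=i$. The state then lies in $\HH$ for all $x$ and all $z>0$, and we lift it to the base copy. Consider all continuations of this block with two properties. First, the restriction of the state to $B$ stays in $\cF$. Second, for $|x|\geqslant R$ the state stays finite and ends in $\HH$. Let $\cR\subset\widetilde\cF$ be the closure of the set of their lifted final states. Appending a passive block preserves both properties, so $\cR$ is invariant under $\cS$. By Lemma \ref{lem:passive}, it contains the base lift of the constant $i$.

Choose a loop $f_t$, $0\leqslant t\leqslant1$, based at $i$, which generates $\pi_1(\cF)$ and satisfies $f_t(x)=i$ for $|x|\geqslant1$. Let $\tilde f_t$ be its lift starting in the base copy. We claim that there is $\delta>0$ such that, if $\tilde f_t\in\cR$ and $|t'-t|<\delta$, then $\tilde f_{t'}\in\cR$.

Fix a small $\epsilon>0$, independently of $t$. The path of states along the block $g_\epsilon$ is uniformly close on $B$ to the path along $g_0$. In particular it stays in $\cF$ if it starts near $f_t$. By Lemma \ref{lem:active}(ii), we may append this block. We then apply $g_0^{-1}\in\cS$. Put $h=g_0^{-1}g_\epsilon$, which is close to the identity. We conclude that the lift of $hf_t$ near $\tilde f_t$ lies in $\cR$.

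For $|x|\leqslant1$, let $\gamma(x)$ be the smallest rotation of the sphere that takes $f_t(x)$ to $f_{t'}(x)$. By Lemma \ref{lem:active}(i), $h(x)^{-1}$ is a strict contraction. So is $k_1(x)=\gamma(x)h(x)^{-1}$, if $\delta$ is small. Extend $k_1$ to $B$ by $k_1(x)=k_1(x/|x|)$ for $|x|\geqslant1$. Then $k_1hf_t$ equals $f_{t'}$ on the unit ball and is close to $i$ outside it.

Let $k_2(x)$ be the identity on the unit ball. Outside it, let $k_2(x)$ be the real affine map that takes $k_1hf_t(x)$ to $i$. By Lemma \ref{lem:passive}, $k_2k_1\in\cS$. This family is close to the identity, and $k_2k_1hf_t=f_{t'}$. So $\tilde f_{t'}\in\cR$, which proves the claim.

It follows that $\tilde f_1\in\cR$. This point lies in the other copy of the open set $\cF_0$, so some continuation ends in that copy. Its final state lies in $\HH$ for all $x\in\R^3$, so the whole block is regular. Its path of states on $B$ represents the nonzero element of $\pi_4(\PP^1,\HH)$. Outside $B$ the state is finite for all $z>0$. Hence $\nu\neq0$.
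\end{proof}

\subsection{The proof of Main Theorem \ref{thm:2}}

\begin{proof}
Let $V=(x-X)^2+W$ be the block from Proposition \ref{prop:exotic}. Rescaling $z$ and $x$ preserves regularity and $\nu$, and takes chains to chains. So we may assume that $V$ has length $1$ and that $\Lambda=1$.

We approximate $V$ by a chain with the given nodes. For odd $l$ put $X_l=X(z_l)$. For even $l<N-1$, put $v=X_{l+1}-X_{l-1}$ and $c=\int_{z_{l-1}}^{z_{l+1}}W$. Choose a real unit vector $e\perp v$, and set
\[
 X_l=X_{l-1}+\tfrac12v+\tfrac12\sqrt{c^2-v^2}\;e,\qquad d_l=d_{l+1}=\tfrac12c .
\]
Then $(X_l-X_{l\pm1})^2=c^2/4$, as a chain requires. If $N-1$ is even, put $X_{N-1}=X_{N-2}$ and $d_{N-1}=0$.

Let $\max\ell_l\to0$. The $X_l$ and $\sum|d_l|$ stay bounded. Except on a bounded number of intervals, $X_l-X(z)$ tends to zero uniformly on $[z_l,z_{l+1}]$. The primitive of $\sum d_l\delta_{z_l}$ tends uniformly to that of $W$. By Lemma \ref{lem:stable}, there is $\epsilon_0$ such that the chain is regular and has $\nu\neq0$ whenever $\max\ell_l\leqslant\epsilon_0$.

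By Proposition \ref{prop:chain} and Main Theorem \ref{thm:1}, this chain comes from a point of $\cM_H$. Since $\nu$ is locally constant and vanishes on the nonempty set $\cM_B$, the theorem follows.
\end{proof}

\section{Nonmaximal symmetry breaking}\label{sec:5}

We construct $\mathrm{SL}_2(\C)$ monopoles of mass zero from harmonic polynomials without critical points. Their fields decay only like $1/r$, so the barrier \eqref{eq:barrier} is not available. We obtain their harmonic metrics from irreducibility instead.

\subsection{Complex monopoles from harmonic polynomials}

We use the second ansatz of Atiyah and Ward \cite{AW}. Formula \eqref{eq:trace} below is of the type used by Ward in \cite{Wa}.

\begin{lemma}\label{lem:ansatz}
Let $h$ be a complex harmonic polynomial on $\R^3$, and let $\tau=\nabla h\cdot\nabla h$. Where $\tau\neq0$, the bundle $(\nabla h)^\perp\subset\C^3$ carries an $\mathrm{SL}_2(\C)$ monopole. It depends holomorphically on $h$, is unchanged when $h$ is multiplied by a constant, and is natural under dilations. It satisfies
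\begin{equation}\label{eq:trace}
 \tr\Upsilon^2=\tfrac12\Delta\log\tau .
\end{equation}
If $h$ is real, this equals $-2K$, where $K$ is the Gauss curvature of the level surfaces of $h$.
\end{lemma}

\begin{proof}
By Whittaker's formula, $h(x)=\oint\gamma(p_x(\zeta),\zeta)\,d\zeta$ for a polynomial $\gamma$ in $\eta$ and $1/\zeta$. The cocycle $\partial_\eta\gamma$ defines an extension $0\to\cO(-2)\to E\to\cO(2)\to0$ on $\TT$. Put $c_j=\oint\partial_\eta\gamma\,\zeta^jd\zeta$ on $C_x$. Then
\[
 \nabla h=(c_0-c_2,\ i(c_0+c_2),\ -2c_1).
\]
The connecting map $H^0(\cO(1))\to H^1(\cO(-3))$ on $C_x$ has determinant $c_0c_2-c_1^2=-\tau/4$. So $E|_{C_x}$ is trivial exactly when $\tau(x)\neq0$. In that case, projection to $\cO(2)$ identifies $H^0(C_x,E)$ with the space of polynomials $p_\psi$ such that $\psi\cdot\nabla h=0$. The twistor correspondence now gives the monopole.

The bundle $\cO(2)$ is pulled back from $\PP^1$, so its Lax operators are ordinary derivatives. For a section $\psi$ of $(\nabla h)^\perp$, this gives
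\[
 n\cdot(\nabla^\bA_n\psi-\partial_n\psi)=0,\qquad n\cdot(\nabla^\bA_u\psi-\partial_u\psi-i\Upsilon\psi)=0\qquad\text{for all }\zeta .
\]
The first identity says that $\nabla^\bA_v\psi-\partial_v\psi=sv+v\times\phi$ for a scalar $s$ and a vector $\phi$. The second then gives $\phi=\Upsilon\psi$. Differentiating $\psi\cdot\nabla h=0$ yields $(\Hess h)\psi=s\nabla h+\phi\times\nabla h$. This determines $s$ and $\phi$, and shows the stated naturality. In particular,
\[
 \Upsilon\psi=\tau^{-1}\,\nabla h\times(\Hess h)\psi .
\]

For real $h$, this is the shape operator $A$ of the level surface followed by a quarter turn. So $\tr\Upsilon^2=-2K$. Since $h$ is harmonic, a computation in a frame adapted to the level surface gives
\[
 \Delta\log|\nabla h|=\frac{|\Hess h|^2-2\big|\nabla|\nabla h|\big|^2}{|\nabla h|^2}=|A|^2-(\tr A)^2=-2K .
\]
Thus \eqref{eq:trace} holds for real $h$. Both sides are rational in the coefficients of $h$, so it holds in general.
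\end{proof}

Let $d\geqslant3$ be odd and $w=x_1+ix_2$. Let $Z_d$ be the axially symmetric harmonic polynomial that equals $x_3^d$ on the axis. For small $\delta>0$ put
\[
 h_d=\Re w^d+\delta Z_d .
\]
The cubic case is modeled on an example of Szulkin \cite{Sz}. On the unit sphere, the horizontal part of $\nabla h_d$ can vanish only near the poles, and there $\partial_3h_d>0$. So $h_d$ has no critical point except the origin, and $h_d+x_3$ has none at all. Hence $|\nabla(h_d+x_3)|\geqslant c\rho^{d-1}$ for some $c>0$.

Let $q$ be a complex polynomial of degree less than $d$, with $q(0)=0$ and small coefficients, and put
\begin{equation}\label{eq:family}
 h=h_d+x_3+q(w),\qquad\text{so that}\qquad\tau=|\nabla(h_d+x_3)|^2+2q'(w)\,(\partial_1+i\partial_2)h_d .
\end{equation}
Then $\tau$ has no real zero, and Lemma \ref{lem:ansatz} gives a smooth complex monopole on all of $\R^3$.

Let $H_0$ be the Hermitian metric induced on $(\nabla h)^\perp$ by $\C^3$, rescaled to have determinant one. We have $s^{-d}h(sx)\to h_d(x)$ as $s\to\infty$. So the rescalings of $(\bA,\Upsilon,H_0)$ converge smoothly, on compact subsets of $\R^3\setminus\{0\}$, to the corresponding data of $h_d$. In particular,
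\begin{equation}\label{eq:slow}
 |\bD H_0|\leqslant C\rho^{-1},\qquad|M(H_0)|\leqslant C\rho^{-2}.
\end{equation}

\begin{lemma}\label{lem:irreducible}
Neither the monopole of $h$ nor that of $h_d$ preserves a line subbundle over any open set. For $h_d$, the function $r^2\tr\Upsilon^2$ is not constant.
\end{lemma}

\begin{proof}
For $h_d$, the curvature $K$ is homogeneous of degree $-2$. It equals $(d-1)^2/4$ at $(0,0,1)$, and it vanishes on the cone $h_d=0$. This proves the second assertion.

On an invariant line subbundle, the eigenvalue $\lambda$ of $\Upsilon$ is harmonic. Then the rational function $F=\tr\Upsilon^2=2\lambda^2$ satisfies $2F\Delta F=\nabla F\cdot\nabla F$ identically. If this identity holds for $h$, then by rescaling it holds for $h_d$. For $h_d$ it says that $\sqrt K$ is harmonic where $K>0$. By homogeneity, $r\sqrt K$ is then a positive harmonic function on a nonempty proper open subset of $S^2$, and it vanishes on the boundary. This contradicts the maximum principle.
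\end{proof}

\subsection{The harmonic metric}

The next argument follows the strategy of Uhlenbeck and Yau \cite{UY}, in which an unbounded sequence of metrics produces an invariant subbundle.

\begin{proposition}\label{prop:massless}
The monopole of \eqref{eq:family} has a harmonic metric at bounded distance from $H_0$. The resulting Haydys monopole has mass zero and finite energy.
\end{proposition}

\begin{proof}
Let $H_R$ solve the Dirichlet problem on $B_R$, and let $\vartheta=\dist(H_R,H_0)$. Since $\Delta\log\rho\geqslant\rho^{-2}$, inequalities \eqref{eq:sub} and \eqref{eq:slow} give
\[
 \vartheta(x)\leqslant C\log\big(\sqrt{1+R^2}/\rho(x)\big).
\]
Suppose that $L_n=\max\vartheta\to\infty$ for a sequence of radii $R_n$, with the maximum attained at $x_n$. Then $R_n/\rho(x_n)\to\infty$. Rescale the ball of radius $\rho(x_n)/4$ around $x_n$ to the unit ball. After passing to a subsequence, the rescaled data $(\bA,\Upsilon,H_0)$ converge smoothly. The limit is a piece of the monopole of $h$ if $x_n$ is bounded, and of the monopole of $h_d$ otherwise.

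On the unit ball, $0\leqslant\vartheta/L_n\leqslant1$ with the value $1$ at the center, and $\Delta(\vartheta/L_n)\geqslant-C/L_n$. By the mean value inequality, $\vartheta/L_n\to1$ in $L^1$. Let $\Omega$ be the ball of radius $\frac12$. Testing \eqref{eq:sub2} against a cutoff gives
\[
 \|\bD H_{R_n}\|_{L^2(\Omega)}+\|d\vartheta\|_{L^2(\Omega)}\leqslant CL_n .
\]

Normalize the fiber $\mathrm{SL}_2(\C)/\SU(2)$ to have curvature $-1$. Write $H_{R_n}$ in polar coordinates $(\vartheta,\xi_n)$ around $H_0$. Then $\xi_n$ is a section of the projectivized rank two bundle, which we regard as a map to $S^2\subset\R^3$. The angular part of a Killing field differs from its value on the sphere at infinity by $O(\coth\vartheta-1)$. Therefore
\[
 |\bD H_{R_n}|\geqslant\sinh\vartheta\,|\bD\xi_n|-C .
\]
So the $L^2$-norm of $\bD\xi_n$ over $\Omega\cap\{\vartheta\geqslant L_n/4\}$ tends to zero.

Let $\chi$ be a smooth function that vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,1]$. The maps $\chi(\vartheta/L_n)\xi_n$ are bounded in $L^2_1(\Omega)$. A subsequence converges weakly and almost everywhere to a map $\xi\colon\Omega\to S^2$. The terms containing $\chi'$ are bounded in $L^2$ and supported on sets whose measure tends to zero, so they vanish in the limit. Hence $\bD\xi=0$ weakly. It follows that $\xi$ is smooth and defines an invariant line subbundle. This contradicts Lemma \ref{lem:irreducible}.

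So $\vartheta$ is bounded independently of $R$, and a subsequence of the $H_R$ converges to a harmonic metric. Apply the interior bounds of Lemma \ref{lem:dirichlet} on rescaled balls. They give $\nabla^j(\Phi,a,\Psi)=O(\rho^{-1-j})$ and $F_\nabla=O(\rho^{-2})$. The energy density is thus $O(\rho^{-4})$.
\end{proof}

\subsection{The proof of Main Theorem \ref{thm:3}}

\begin{proof}
Choose a root that vanishes on $\mu$, and let $\iota\colon\SU(2)\to G$ be the corresponding homomorphism. Its image commutes with $\mu$. Apply $\iota$ to the Haydys monopoles of Proposition \ref{prop:massless} and add the constant $\mu$ to $\Phi$. The results solve \eqref{eq:H}, have mass $\mu$, and have finite positive energy. Their underlying complex monopoles depend holomorphically on $q$, which ranges over a ball in $\C^{d-1}$, and $d$ is arbitrarily large. Dilating the $\SU(2)$ solution by a factor $s$ divides the energy by $s$.

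Suppose that the monopoles of $q_1$ and $q_2$ are equivalent. Then the Killing form takes the same values on their Higgs fields. As $\mu$ is orthogonal to $\iota(\mathfrak{su}(2))$, formula \eqref{eq:trace} shows that $\log(\tau_1/\tau_2)$ is harmonic on $\R^3$. Since $\tau_1/\tau_2\to1$ at infinity, $\tau_1=\tau_2$. By \eqref{eq:family}, $q_1=q_2$.

Finally, suppose that $\Upsilon=\mu-\kappa/2r+O(r^{-2})$ in some gauge. Then each eigenvalue of $\ad\Upsilon$ is within $O(r^{-2})$ of an eigenvalue of $\ad(\mu-\kappa/2r)$. One eigenvalue is $2\lambda=O(1/r)$, where $\pm\lambda$ are the eigenvalues of the $\mathrm{SL}_2(\C)$ Higgs field. So $r^2\lambda^2$ would have only finitely many limit points at infinity. But by Lemma \ref{lem:irreducible}, it converges to a nonconstant continuous function on $S^2$. This contradiction completes the proof.
\end{proof}

\end{document}
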